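\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,color}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Tor}{\mathcal{T}^{N-1}}
\newcommand{\QED}{\par\rightline{Q.E.D.}\medskip}
\definecolor{Cgrey}{rgb}{0.85,0.85,0.85}

\title{A short proof of uniqueness of rarefaction waves for the compressible Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Feireisl and Kreml that planar rarefaction waves are unique among bounded admissible weak solutions of the barotropic Euler system with a convex pressure. A difference of two squares shows that no bounded weak solution with the same data has less energy than the wave. Neither a relative entropy inequality for general test functions nor the classical solution of the Riemann problem is needed.
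\end{abstract}

\section{Introduction}
\label{i}

The density $\vr$ and the velocity $\vu$ of an inviscid barotropic fluid in $N \geq 2$ space dimensions obey the Euler system
\begin{gather}
\partial_t \vr + \Div (\vr \vu) = 0, \label{i1}\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p(\vr) = 0. \label{i2}
\end{gather}
In the planar \emph{Riemann problem}, the motion starts from two constant states,
\begin{equation} \label{i3}
[\vr_0, \vu_0] =
\begin{cases}
[\vr_L, u^1_L \mathbf{e}_1] & \text{for } x_1 \leq 0,\\
[\vr_R, u^1_R \mathbf{e}_1] & \text{for } x_1 > 0,
\end{cases}
\end{equation}
and solutions are selected by the energy inequality
\begin{equation} \label{i4}
\partial_t e + \Div \big[ (e + p(\vr)) \vu \big] \leq 0,
\end{equation}
\[
e = \frac12 \vr |\vu|^2 + H(\vr), \qquad H(\vr) = \vr \int_1^\vr \frac{p(z)}{z^2} \,\mathrm{d}z .
\]

If the self-similar solution contains a shock, this criterion may leave infinitely many bounded solutions, see Chiodaroli, De Lellis and Kreml \cite{CDK} and Chiodaroli and Kreml \cite{CK}. Rarefaction waves behave differently. Their stability among bounded entropy solutions of gas dynamics was shown by Chen and Frid \cite{CF} in one dimension and by Chen and Chen \cite{CC} in several. Feireisl and Kreml \cite{FK} proved uniqueness for every increasing convex $C^1$ pressure, assuming only the integrated form of (\ref{i4}). Theirs is the theorem we reprove. Uniqueness criteria for less regular solutions were later found by Feireisl, Ghoshal and Jana \cite{FGJ} and, for general systems, by Ghoshal, Jana and Koumatos \cite{GJK}.

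These works rest on the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}. The proof in \cite{FK} has three parts. A relative entropy inequality with boundary terms is derived for an arbitrary pair of test functions. Its remainder is then rearranged by means of the equations for the wave. Finally, monotonicity of the velocity is taken from the classical solution of the Riemann problem in Lagrangian coordinates and Riemann invariants. In \cite{FGJ}, \cite{GJK}, a one-sided bound of this kind is a hypothesis.

We keep two ideas from this literature: testing the equations by the derivatives of the energy \cite{Da}, \cite{Di}, and pairing the monotonicity of the velocity with the convexity of the pressure \cite{FK}. The simplification comes from using self-similarity at the outset. All derivatives of the two test functions are then multiples of a single function, and the computation reduces to a difference of two squares. The equations for the profile also give the monotonicity directly, without being solved.

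Section \ref{m} fixes the setting and states the theorem. In Section \ref{r} we prove a linear inequality that holds for every weak solution, admissible or not. The theorem is deduced from it in Section \ref{p}.

\section{Preliminaries, main result}
\label{m}

The setting is that of \cite{FK}, where $N = 2$. We write $x = (x_1, y)$ and work in
\[
(0,T) \times \Omega, \qquad \Omega = (-a,a) \times \Tor,
\]
with $\Tor$ a flat torus. The number $a$ is so large that the self-similar solution equals the left state for $x_1/t \leq -a/T$ and the right state for $x_1/t \geq a/T$. The fluxes through $x_1 = \pm a$ are prescribed to be those of these two states.

\subsection{Weak formulation}

A \emph{bounded weak solution} is a pair $[\vr, \vu]$ of bounded measurable functions, $\vr \geq 0$ a.e., satisfying the first two conditions below for $\tau \in [0,T]$. It is \emph{admissible} if the third holds for a.a. $\tau \in (0,T)$.

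\begin{itemize}
\item {\bf Equation of continuity:} for $\varphi \in C^1([0,T] \times \overline{\Omega})$,
\begin{multline} \label{w1}
\int_\Omega \big[ (\vr \varphi)(\tau, \cdot) - \vr_0 \varphi(0, \cdot) \big] \dx
+ \int_0^\tau \!\! \int_{\Tor} \big[ \vr_0 u^1_0 \varphi \big]_{x_1 = -a}^{x_1 = a} \dy \dt \\
= \int_0^\tau \!\! \int_\Omega \big[ \vr \partial_t \varphi + \vr \vu \cdot \Grad \varphi \big] \dx \dt .
\end{multline}

\item {\bf Momentum equation:} for $\vphi \in C^1([0,T] \times \overline{\Omega}; \mathbb{R}^N)$,
\begin{multline} \label{w2}
\int_\Omega \big[ (\vr \vu \cdot \vphi)(\tau, \cdot) - \vr_0 \vu_0 \cdot \vphi(0, \cdot) \big] \dx \\
+ \int_0^\tau \!\! \int_{\Tor} \big[ \big( \vr_0 (u^1_0)^2 + p(\vr_0) \big) \varphi^1 \big]_{x_1 = -a}^{x_1 = a} \dy \dt \\
= \int_0^\tau \!\! \int_\Omega \big[ \vr \vu \cdot \partial_t \vphi + \vr \vu \otimes \vu : \Grad \vphi + p(\vr) \Div \vphi \big] \dx \dt .
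\end{multline}

\item {\bf Energy inequality:} with $e_0$ the energy density of the data,
\begin{equation} \label{w3}
\int_\Omega e(\tau, \cdot) \dx \leq \int_\Omega e_0 \dx
- \tau \int_{\Tor} \big[ (e_0 + p(\vr_0)) u^1_0 \big]_{x_1 = -a}^{x_1 = a} \dy .
\end{equation}
\end{itemize}

\subsection{Main result}

The hypotheses on the pressure are
\begin{equation} \label{pre}
p \in C[0,\infty) \cap C^1(0,\infty), \quad p(0) = 0, \quad p' > 0 \text{ in } (0,\infty), \quad p \text{ convex}.
\end{equation}
They give $H''(\vr) = p'(\vr)/\vr > 0$ for $\vr > 0$. They also give $H(0+) = 0$, because $0 \leq p(z) \leq p(1) z$ on $[0,1]$. Thus $H$ is continuous and strictly convex on $[0,\infty)$.

\medskip
\noindent\colorbox{Cgrey}{\begin{minipage}{0.98\textwidth}
\begin{Theorem}[Feireisl and Kreml \cite{FK}] \label{T1}
Assume (\ref{pre}). Suppose that the Riemann problem (\ref{i1}--\ref{i3}) has a self-similar solution
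\[
\tilde\vr = r(x_1/t), \qquad \tilde\vu = v(x_1/t)\, \mathbf{e}_1
\]
that is locally Lipschitz for $t > 0$ and satisfies $\inf r > 0$.

Then every bounded admissible weak solution coincides with $[\tilde\vr, \tilde\vu]$ a.e. in $(0,T) \times \Omega$.
\end{Theorem}
\end{minipage}}
\medskip

\begin{Remark} \label{R1}
The wave itself satisfies (\ref{w1}), (\ref{w2}), and it satisfies (\ref{w3}) with equality. Indeed, it solves (\ref{i1}), (\ref{i2}) a.e. Multiplying these equations by $H'(\tilde\vr) - \frac12 |\tilde\vu|^2$ and $\tilde\vu$, respectively, and adding gives equality in (\ref{i4}). Now integrate by parts over $(\varepsilon, \tau) \times \Omega$ and let $\varepsilon \to 0$.
\end{Remark}

\section{A linear inequality for weak solutions}
\label{r}

Functions of $\xi \in \mathbb{R}$ are evaluated at $\xi = x_1/t$ whenever they occur in a space-time expression. The profiles $r$, $v$ are Lipschitz, and so are
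\[
w = v - \xi, \qquad b = H'(r) - \frac12 v^2 .
\]
For a function $F$ of $\xi$ and of the state, we write $\delta F = F(\xi, \vr, \vu) - F(\xi, \tilde\vr, \tilde\vu)$.

\begin{Proposition} \label{P1}
Under the hypotheses of Theorem \ref{T1}, every bounded weak solution, admissible or not, satisfies
\begin{equation} \label{lin}
I(\tau) := \int_\Omega \big[ b\, \delta \vr + v\, \delta (\vr u^1) \big] (\tau, \cdot) \dx \geq 0
\quad \text{for a.a. } \tau \in (0,T).
\end{equation}
\end{Proposition}

\noindent{\bf Proof:}

\medskip\noindent{\bf Step 1: The profile}

For the wave, equations (\ref{i1}), (\ref{i2}) say that, for a.a. $\xi$,
\begin{equation} \label{r1}
w r' + r v' = 0, \qquad w v' + \frac{p'(r)}{r}\, r' = 0 .
\end{equation}
Since $H''(r) = p'(r)/r$, the second equation gives the first identity below, and eliminating $r'$ gives the other:
\begin{equation} \label{r2}
b' = -(v + w)\, v', \qquad \big( w^2 - p'(r) \big)\, v' = 0 .
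\end{equation}

We claim that $v' \geq 0$ a.e. Let $\xi$ be a point where (\ref{r1}) holds and $v'(\xi) < 0$. At this point, $w^2 = p'(r)$ and
\[
(w^2)'\, r' = 2 (v' - 1)\, w r' = 2 r v' (1 - v') < 0 .
\]
Hence, from $\xi$ to any other sufficiently close point, the increments of $w^2$ and $r$ have a negative product. Those of $p'(r)$ and $r$ do not, as $p'$ is nondecreasing. So $\xi$ is an isolated zero of $w^2 - p'(r)$. There are at most countably many isolated zeros, and the claim follows.

\medskip\noindent{\bf Step 2: Testing}

Fix $\tau > 0$ such that $[\vr, \vu](\tau, \cdot)$ is bounded, and let $Q = (0,\tau) \times (-a,a)$. Take $\varphi = \varphi(t, x_1)$ in (\ref{w1}) and $\vphi = \varphi\, \mathbf{e}_1$ in (\ref{w2}), and subtract the same identities for the wave. The initial and boundary terms cancel, leaving
\begin{equation} \label{r3}
\int_\Omega (\varphi\, \delta q)(\tau, \cdot) \dx
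= \int_0^\tau \!\! \int_\Omega \big[ \delta q\, \partial_t \varphi + \delta f\, \partial_{x_1} \varphi \big] \dx \dt
\end{equation}
for $[q, f] = [\vr, \vr u^1]$ and for $[q, f] = [\vr u^1, \vr (u^1)^2 + p(\vr)]$. The functions $\delta q$, $\delta f$ are bounded, and
\[
\| \varphi(\tau, \cdot) \|_{L^1(-a,a)} \leq \tau^{-1} \| \varphi \|_{L^1(Q)} + \| \partial_t \varphi \|_{L^1(Q)},
\]
so (\ref{r3}) extends by density to $\varphi \in W^{1,1}(Q)$. This space contains $b(x_1/t)$ and $v(x_1/t)$, whose derivatives are $O(1/t)$ and vanish for $|x_1| > at/T$. We use them for the first and the second pair $[q,f]$, respectively, and add. By the first identity in (\ref{r2}),
\begin{align}
I(\tau) &= \int_0^\tau \!\! \int_\Omega \frac1t \Big( b'\, \delta \big[ \vr (u^1 - \xi) \big]
+ v'\, \delta \big[ \vr u^1 (u^1 - \xi) + p(\vr) \big] \Big) \dx \dt \notag \\
&= \int_0^\tau \!\! \int_\Omega \frac{v'}{t}\,
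\delta \big[ \vr (u^1 - \xi)(u^1 - v - w) + p(\vr) \big] \dx \dt . \label{r4}
\end{align}

\medskip\noindent{\bf Step 3: A difference of squares}

As $u^1 - \xi = u^1 - v + w$, we have $(u^1 - \xi)(u^1 - v - w) = (u^1 - v)^2 - w^2$. The factor multiplying $v'/t$ in (\ref{r4}) is therefore
\begin{equation} \label{r5}
\vr (u^1 - v)^2 + p(\vr) - p(r) - w^2 (\vr - r).
\end{equation}
At almost every point with $v' \neq 0$, Step 1 gives $v' > 0$ and $w^2 = p'(r)$, and then (\ref{r5}) is nonnegative because $p$ is convex. This proves (\ref{lin}).
\QED

\section{Proof of Theorem \ref{T1}}
\label{p}

The energy lies above its tangent plane in the variables $[\vr, \vr\vu]$. Explicitly,
\begin{equation} \label{p1}
\delta e - b\, \delta \vr - v\, \delta (\vr u^1)
= \frac12 \vr |\vu - \tilde\vu|^2 + H(\vr) - H(r) - H'(r)(\vr - r) \geq 0 .
\end{equation}
Since $H$ is strictly convex, equality forces $\vr = r > 0$, and then $\vu = \tilde\vu$.

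By Remark \ref{R1}, the energy inequality (\ref{w3}) says that $\int_\Omega \delta e(\tau, \cdot) \dx \leq 0$. Together with (\ref{p1}) and Proposition \ref{P1}, this yields
\[
0 \geq \int_\Omega \delta e(\tau, \cdot) \dx \geq I(\tau) \geq 0 \quad \text{for a.a. } \tau \in (0,T).
\]
Equality therefore holds in (\ref{p1}) a.e. in $(0,T) \times \Omega$, that is, $[\vr, \vu] = [\tilde\vr, \tilde\vu]$.
\QED

\begin{Remark}
The right-hand side of (\ref{p1}) is the usual relative entropy. If the nonnegative quantities (\ref{r5}) and (\ref{p1}) are retained, one recovers the final estimate of \cite{FK}, so the shorter derivation loses nothing.
\end{Remark}

\begin{Remark}
Step 3 has a mechanical meaning. An observer moving with speed $\xi$ sees the mass flux $j = \vr (u^1 - \xi)$ and the momentum flux $k = \vr (u^1 - \xi)^2 + p(\vr)$, and (\ref{r5}) equals $\delta k - 2 w\, \delta j$. Inside a rarefaction fan the wave is sonic for this observer, and $\delta k \geq 2 w\, \delta j$ shows that a sonic state has the least momentum flux among all states with its mass flux. For shallow water, this is the classical minimum property of critical flow, see Chow \cite{Ch}.
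\end{Remark}

\begin{Remark}
We close by comparing the three kinds of elementary waves.
\begin{itemize}
\item For rarefaction waves, (\ref{lin}) and (\ref{p1}) do not use admissibility. They show that, at a.a. times, a bounded weak solution either equals the wave or has strictly larger total energy. For strong solutions, a related form of Dafermos' principle was obtained through convex duality by Vorotnikov \cite{Vo}.

\item For power-law pressures and $N = 2$, uniqueness fails whenever the self-similar solution contains a shock, see Klingenberg and Markfelder \cite{KM}. For certain two-shock data, other solutions even dissipate energy faster \cite{CK}.

\item Uniqueness may also fail for a contact discontinuity, that is, a jump in the tangential velocity, see Horimoto \cite{Ho}. Such data are excluded by (\ref{i3}).
\end{itemize}
\end{Remark}

\end{document}
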